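\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}

\title{\bf Baryogenesis in $f(Q,L_{m})$ gravity with full back-reaction: global stability and the final baryon asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract}: We study gravitational baryogenesis in the model $f(Q,L_{m})=\alpha Q^{n}+\beta L_{m}$, keeping the CP-violating interaction in the field equations and letting baryon number relax at a finite rate. The corresponding Ricci scalar interaction is known to destabilize homogeneous cosmology. We prove that the non-metricity interactions do not. For $n>\frac12$ and reactions that decouple, every expanding flat FLRW solution with $Q=6H^{2}$ and positive effective temperature exists for all future time, approaches the radiation era and has a limiting baryon-to-entropy ratio. Neither the coupling nor the initial departure from equilibrium has to be small, and the result extends to a class of non-minimally coupled models. For the power-law model we obtain the final ratio in closed form with a rigorous error bound, for both standard and generalized baryogenesis, and we show that it forgets the initial state. An example compatible with nucleosynthesis and with the limit on primordial tensor modes gives $8.7\times10^{-11}$, with a relative back-reaction correction below $10^{-11}$.

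\section{Introduction}\label{sec1}
General Relativity (GR) and the hot Big Bang model account for the light element abundances and the cosmic microwave background. They take one number as an input, the baryon-to-entropy ratio $\eta_{B}/s\simeq8.7\times10^{-11}$ \cite{Planck}. Sakharov identified the conditions under which this asymmetry can arise dynamically \cite{Sakharov}. Cohen and Kaplan later showed that a derivative coupling between a scalar and the baryon current $J^{\mu}$ can produce it in thermal equilibrium \cite{CK}. Davoudiasl et al.\ took the scalar to be the curvature, which gives the interaction $J^{\mu}\partial_{\mu}R/M_{\star}^{2}$ of gravitational baryogenesis \cite{Dav}.

Gravity can also be described by the torsion scalar or by the non-metricity scalar $Q$ \cite{BHK}, and either can replace $R$ in this interaction. This has been done in $f(T)$ gravity \cite{OS}, the teleparallel equivalents of GR \cite{Li}, $f(Q)$ gravity \cite{Mishra}, $f(T,L_{m})$ gravity \cite{Cruz} and $f(Q,\phi)$ gravity \cite{Mavoa}. In $f(Q,L_{m})$ gravity \cite{Hazarika}, where $L_{m}$ is the matter Lagrangian, Samaddar and Singh \cite{SS} considered $f=\alpha Q^{n}+\beta L_{m}$. They reported the observed asymmetry for $1.32965<n<1.39252$ with suitable $\alpha$ and $\beta$. Their calculation assumes instantaneous decoupling and uses a background computed without the interaction.

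The second assumption can fail even when the interaction is small, because the interaction raises the order of the field equations. Arbuzova and Dolgov found that the Ricci coupling makes homogeneous cosmology exponentially unstable on a time much shorter than the Hubble time \cite{AD}. An additional $R^{2}$ term has been proposed as a remedy \cite{ADDR}. The closest work to ours is that of Pereira, Fernandes and Mimoso \cite{PFM}. They derived the back-reacted equations for the Ricci coupling in GR, gave diagnostics for the size of the new terms, and stressed that modified gravity needs its own analysis. Mandel \cite{Mandel} treated finite reaction rates for the Ricci coupling without the back-reaction of the operator, and left stability open. To our knowledge, neither stability nor a controlled value of the asymmetry has been established for the non-metricity or torsion couplings.

In this paper we establish both for homogeneous cosmology. The main step is an inequality for the entropy deficit of the plasma, which holds arbitrarily far from equilibrium. It controls all solutions and leads to an explicit error bound on the asymmetry.

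Section \ref{sec2} derives the field equations with the interaction included. Section \ref{sec3} determines the evolution of all their solutions, and Section \ref{sec4} collects the observational requirements. Section \ref{sec5} computes the baryon-to-entropy ratio. Section \ref{sec6} treats generalized baryogenesis and the choice of connection, and Section \ref{sec7} concludes.

\section{Field equations of $f(Q,L_{m})$ gravity with the baryogenesis interaction}\label{sec2}
We start from the action
\begin{equation}\label{action}
S=\int\sqrt{-g}\,\big[f(Q,L_{m})+J^{\mu}\partial_{\mu}\theta(Q,L_{m})\big]d^{4}x .
\end{equation}
Matter is a fluid with entropy density $s$, net baryon density $n_{B}$ and current $J^{\mu}=n_{B}u^{\mu}$. Its Lagrangian is $L_{m}=-\rho(s,n_{B})$, with $d\rho=T\,ds+\mu\,dn_{B}$. We hold the densitized fluxes fixed when varying the metric, as in \cite{Brown,PFM}. We write $Y=n_{B}/s$ for the ratio denoted $\eta_{B}/s$ in \cite{SS}, and
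\begin{equation}
D=\frac{1}{\sqrt{-g}}\,\partial_{\mu}(\sqrt{-g}J^{\mu})
\end{equation}
for the rate of baryon production.

We use the flat FLRW metric $ds^{2}=-\mathcal N^{2}dt^{2}+a^{2}d\mathbf{x}^{2}$ and the connection of \cite{SS}, so that $Q=6H^{2}$ with $H=\dot a/(\mathcal Na)$. The connection enters (\ref{action}) only through $Q$. Its field equation is therefore that of $f(Q)$ gravity with $f_{Q}$ replaced by $f_{Q}-\theta_{Q}D$, and for this connection it holds identically \cite{Dimakis}.

Put $F(H,\rho)=-f(6H^{2},-\rho)$ and regard $\theta$ as a function of $(H,\rho)$ too. Subscripts $H$ and $\rho$ denote partial derivatives in these variables. With $B=a^{3}n_{B}$, an integration by parts gives the reduced Lagrangian
\begin{equation}\label{lag}
L=-\mathcal Na^{3}F-\theta\dot B .
\end{equation}
We vary $\mathcal N$ and $a$ at fixed $B$ and $a^{3}s$, using $a\,\partial\rho/\partial a=-3(\rho+p)$, and then set $\mathcal N=1$. The modified Friedmann equations are
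\begin{equation}\label{F1}
F-HF_{H}=H\theta_{H}D,
\end{equation}
\begin{equation}\label{F2}
\dot\Pi=-3(\rho+p)W,\qquad \Pi\equiv\frac{F}{H},\qquad W\equiv F_{\rho}+\theta_{\rho}D .
\end{equation}
In (\ref{F2}) we used (\ref{F1}) in the form $F_{H}+\theta_{H}D=\Pi$. For $\theta=0$ these are the equations of \cite{SS} with $L_{m}=-\rho$.

Differentiating $F=H\Pi$ gives the energy balance $W[\dot\rho+3H(\rho+p)]=D\dot\theta$. The Gibbs relation turns it into
\begin{equation}\label{gibbs}
WT(\dot s+3Hs)=D(\dot\theta-W\mu).
\end{equation}
Thus $WT$ is the effective temperature, and physical states have $W>0$. The force driving the reactions is $\dot\theta-W\mu=\delta L/\delta B$. We close the system with the usual linear law of irreversible thermodynamics,
\begin{equation}\label{rate}
D=\gamma(\dot\theta-W\mu),\qquad \gamma=\frac{g_{b}}{6}T_{s}^{2}\,\Gamma_{B}(T_{s}),\qquad \Gamma_{B}(T)\propto T^{m},
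\end{equation}
where $T_{s}$ is defined by $s=2\pi^{2}g_{s}T_{s}^{3}/45$. Here $g_{b}$ and $g_{s}$ count the baryonic and total degrees of freedom. A baryon-violating operator of dimension $d\geq5$ gives $m=2d-7\geq3$. For $W=1$ and $|\mu|\ll T$, equation (\ref{rate}) is the familiar rate equation $\dot n_{B}+3Hn_{B}=-\Gamma_{B}(n_{B}-g_{b}T^{2}\dot\theta/6)$.

For the radiation fluid we take
\begin{equation}\label{eos}
\rho=3p=\frac{\pi^{2}g_{s}}{30}\big(T^{2}+\lambda\mu^{2}\big)^{2},\qquad \lambda=\frac{15g_{b}}{4\pi^{2}g_{s}} .
\end{equation}
This is a thermodynamically consistent extension of the small-$\mu$ relations $\rho=\pi^{2}g_{s}T^{4}/30$ and $n_{B}=g_{b}\mu T^{2}/6$. From $s=\partial p/\partial T$ and $n_{B}=\partial p/\partial\mu$ we find
\begin{equation}\label{eos2}
Y=\frac{\lambda\mu}{T},\qquad T=T_{s}\Big(1+\frac{Y^{2}}{\lambda}\Big)^{-1/3},\qquad
\rho=\frac{\pi^{2}g_{s}}{30}T_{s}^{4}\Big(1+\frac{Y^{2}}{\lambda}\Big)^{2/3}.
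\end{equation}
In particular, $Ts\leq4\rho/3$.

Substituting the energy balance into $\dot\theta=\theta_{H}\dot H+\theta_{\rho}\dot\rho$, we arrive at an autonomous system for $(H,s,n_{B})$:
\begin{equation}\label{ode}
\begin{gathered}
\theta_{H}\dot H=F_{\rho}\Big(\mu+\frac{D}{\gamma W}\Big)+4H\rho\,\theta_{\rho},\\
\dot s=-3Hs+\frac{D^{2}}{\gamma WT},\qquad \dot n_{B}=-3Hn_{B}+D .
\end{gathered}
\end{equation}
Here $D$ is the function of the state given by (\ref{F1}). Reversing the steps recovers (\ref{F2}) and (\ref{rate}). The Hubble rate is now an independent variable, whose initial value is not fixed by the energy density. We make no approximation to (\ref{ode}) in what follows.

\section{Cosmological dynamics in the $f(Q,L_{m})=\alpha Q^{n}+\beta L_{m}$ model: entropy bound and global stability}\label{sec3}
We consider the power-law model together with possible higher-order terms,
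\begin{equation}\label{model}
f=\alpha Q^{n}+\beta L_{m}-\beta U,\qquad U=\sum_{j}c_{j}Q^{p_{j}}(-L_{m})^{q_{j}} .
\end{equation}
The sum is finite, with $c_{j},p_{j},q_{j}\geq0$ and $p_{j}/n+q_{j}>1$. The model of \cite{SS} has $U=0$. The class also contains GR corrected by higher powers of $Q$ or by a non-minimal term $QL_{m}$. Throughout we assume
\begin{equation}\label{range}
\alpha<0<\beta,\qquad n>\tfrac12,\qquad m\geq3,\qquad \nu\equiv m-\frac2n>0 .
\end{equation}
The last condition says that the reaction rate falls faster than the expansion rate.

We divide the action by $\beta$ and so set $\beta=1$. It is restored by $\alpha\to\alpha/\beta$ and $\theta\to\theta/\beta$. Then
\begin{equation}
F=cH^{N}+\rho+U,\qquad N=2n,\qquad c=6^{n}|\alpha| .
\end{equation}
The standard and generalized couplings of \cite{SS} are
\begin{equation}\label{couplings}
\text{(A)}\quad\theta=b_{1}Q+b_{2}\rho\quad(b_{1}\neq0),\qquad\qquad
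\text{(B)}\quad\theta=bf\quad(b\neq0).
\end{equation}
Case (A) needs two constants because $Q$ and $L_{m}$ have different dimensions. When $U\neq0$ we take $b_{2}=0$.

The origin of stability is easy to see in GR, where $F=3M_{P}^{2}H^{2}+\rho$. For $\theta=b_{1}Q$ the first equation of (\ref{ode}) reads
\begin{equation}
\gamma H\theta_{H}^{2}\,\dot H=\rho-3M_{P}^{2}H^{2}+\gamma H\theta_{H}\mu .
\end{equation}
The coefficient of $\dot H$ is positive for either sign of the coupling, so $H$ is driven towards its Friedmann value. We now turn this observation into a proof.

\medskip
$\bullet$ \textbf{Reference state:} To each value of $\Pi$ we associate the baryon-symmetric Friedmann state of the power-law model that has the same $\Pi$. We mark it with a bar:
\begin{equation}\label{ref}
\Pi=Nc\bar H^{N-1},\qquad \bar\rho=(N-1)c\bar H^{N}=\frac{\pi^{2}g_{s}}{30}\bar T^{4},\qquad \bar s=\frac{4\bar\rho}{3\bar T}.
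\end{equation}
Thus $\bar H\propto\bar T^{2/n}$. We write $\bar\Gamma=\Gamma_{B}(\bar T)$, and define $T_{D}$ and $H_{D}$ as the values of $\bar T$ and $\bar H$ at which $\bar\Gamma=\bar H$. We also set
\begin{equation}
h=\frac{H}{\bar H},\qquad \ell=\ln\frac{\bar s}{s},\qquad \tau=\ln\frac{T_{D}}{\bar T},\qquad z=\frac{\bar\Gamma}{\nu\bar H}=\frac{e^{-\nu\tau}}{\nu}.
\end{equation}
By (\ref{eos2}), the relation $F=H\Pi$ becomes
\begin{equation}\label{shell}
e^{-4\ell/3}\Big(1+\frac{Y^{2}}{\lambda}\Big)^{2/3}+\frac{U}{\bar\rho}=\varphi(h),\qquad \varphi(h)\equiv\frac{Nh-h^{N}}{N-1},
\end{equation}
where the first term is $\rho/\bar\rho$. The function $\varphi$ is positive only for $0<h<h_{+}\equiv N^{1/(N-1)}$, and its unique maximum is $\varphi(1)=1$. Hence the entropy deficit $\ell$ is non-negative, and an upper bound on $\ell$ confines both $h$ and $Y$.

\medskip
$\bullet$ \textbf{Entropy bound:} Let the subscript $i$ denote initial values. States with a given $\bar T$ have $H<h_{+}\bar H$ and $\rho\leq\bar\rho$. We can therefore choose a continuous function $\Theta(\bar T)$, bounded for $\bar T\leq\bar T_{i}$, such that all these states obey
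\begin{equation}\label{Theta}
\frac1N|H\theta_{H}|+|\rho\,\theta_{\rho}|\leq\Theta(\bar T).
\end{equation}
Define
\begin{equation}\label{I}
I=16\lambda\int_{0}^{\bar T_{i}}\frac{\bar\Gamma\bar H\Theta^{2}}{\bar T^{3}}\,d\bar T,\qquad \Delta=2\ell_{i}+I .
\end{equation}
The integral converges because $m\geq3$. Both numbers depend only on the parameters and the initial state. Finally, introduce the non-decreasing functions
\begin{equation}
X(t)=\ln\frac{a^{3}s}{a_{i}^{3}s_{i}},\qquad V(t)=\int_{t_{i}}^{t}\frac{3\bar H\Theta|D|}{\bar\rho}\,dt' .
\end{equation}

\textbf{Lemma.} \emph{As long as the solution exists with $H,s,W>0$,}
\begin{equation}\label{lemma}
0\leq\ell\leq\frac{\Delta}{2},\qquad X\leq\Delta,\qquad V\leq\sqrt{XI}\leq\Delta .
\end{equation}

\emph{Proof.} Equations (\ref{F2}) and (\ref{ref}) give
\begin{equation}\label{tau}
\dot\tau=\frac{\bar H\rho W}{\bar\rho}>0,\qquad \dot\tau-H=\frac{\bar H}{\bar\rho}\Big(\rho W-\frac{N-1}{N}F\Big).
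\end{equation}
Let $\mathcal E=N^{-1}H\partial_{H}+\rho\,\partial_{\rho}$. By (\ref{F1}), the last bracket equals $D\,\mathcal E\theta+\mathcal EF-F$. Moreover $\mathcal EF-F=\mathcal EU-U\geq0$, because $p_{j}/n+q_{j}>1$. Since $\dot\ell=-\dot X-3(\dot\tau-H)$, we obtain
\begin{equation}\label{ell}
\dot\ell=-\dot X-\frac{3\bar H}{\bar\rho}\big(D\,\mathcal E\theta+\mathcal EU-U\big)\leq-\dot X+\dot V .
\end{equation}

Next, (\ref{ode}) gives $D^{2}=\gamma WTs\dot X$. We have $Ts\leq4\rho/3$, and $s\leq\bar s$ implies $\gamma\leq\lambda\bar s\bar\Gamma/\bar T$. Using (\ref{tau}), we find
\begin{equation}\label{CS}
D^{2}\leq\lambda\bar s^{2}\,\frac{\bar\Gamma}{\bar H}\,\dot X\dot\tau,\qquad
\dot V^{2}\leq16\lambda\,\frac{\bar\Gamma\bar H\Theta^{2}}{\bar T^{2}}\,\dot X\dot\tau .
\end{equation}
The Cauchy--Schwarz inequality yields $V\leq\sqrt{XI}$, and so
\begin{equation}
0\leq\ell\leq\ell_{i}-X+\sqrt{XI}.
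\end{equation}
The right-hand side is at most $\ell_{i}+I/4\leq\Delta/2$. It is also at most $\ell_{i}+(I-X)/2$, which gives $X\leq\Delta$. \hfill$\square$

\medskip
\textbf{Theorem 1.} \emph{Assume (\ref{model})--(\ref{couplings}). For any values of the couplings and any initial state with $H,s,W>0$, the solution of (\ref{ode}) exists for all $t\geq t_{i}$ and keeps $H,s,W>0$. At all times,}
\begin{equation}\label{stab}
\varphi(h)\geq e^{-2\Delta/3},\qquad Y^{2}\leq\lambda(e^{\Delta}-1).
\end{equation}
\emph{As $t\to\infty$, $Y$ tends to a finite limit $Y_{\infty}$, and}
\begin{equation}\label{attr}
\frac{\rho}{(2n-1)|\alpha|Q^{n}}\to1,\qquad tH\to\frac n2 .
\end{equation}

\emph{Proof.} The bounds (\ref{stab}) follow from (\ref{shell}) and (\ref{lemma}). They keep $h$ in a compact subset of $(0,h_{+})$ and keep $Y$ bounded.

\emph{Global existence.} Since $\bar T$ decreases, $H\leq h_{+}\bar H_{i}$. Also $\bar s\geq s\geq s_{i}(a_{i}/a)^{3}$, so $\bar T$ is bounded away from zero on any finite time interval. On such an interval $(H,s,n_{B})$ therefore stays in a compact subset of $\{H>0,\ s>0\}$. It remains to exclude $W\to0$.

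In case (A) with $b_{2}=0$ we have $W=F_{\rho}\geq1$. In case (B), equation (\ref{F1}) gives $W=F_{\rho}F/(HF_{H})$, which has a positive minimum on the compact set. In case (A) with $U=0$,
\begin{equation}
W=1+b_{2}D=1+\frac{b_{2}(\Pi-NcH^{N-1})}{12b_{1}H}.
\end{equation}
Differentiating with (\ref{F2}) and (\ref{ode}) gives
\begin{equation}
\dot W=\frac{\Pi+N(N-2)cH^{N-1}}{\gamma H\theta_{H}^{2}}\;\frac{1-W}{W}+O(1),
\end{equation}
where the remainder is bounded on the compact set. Since $\Pi>cH^{N-1}$, the first numerator exceeds $(N-1)^{2}cH^{N-1}>0$. Thus $\dot W>0$ whenever $W$ is small enough, and $W$ stays away from zero. The solution is global in every case.

\emph{Cooling.} If $\bar T$ had a positive limit, $H$ would be bounded away from zero. Then $s=s_{i}e^{X}(a_{i}/a)^{3}$ would tend to zero, contradicting $s\geq e^{-\Delta/2}\bar s$. Hence $\bar T\to0$, and consequently $s\to0$ and $a\to\infty$.

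\emph{Freeze-out.} Since $\int(\bar\Gamma/\bar H)\,d\tau=z_{i}$, the first inequality in (\ref{CS}) gives
\begin{equation}
\int_{t_{i}}^{\infty}\frac{|D|}{s}\,dt\leq e^{\Delta/2}\sqrt{\lambda\Delta z_{i}} .
\end{equation}
Therefore $\dot Y=D/s-Y\dot X$ is integrable and $Y$ converges.

\emph{Approach to the radiation era.} By (\ref{ell}), $\ell+X-V$ is non-increasing. It is bounded, and $X$ and $V$ converge, so $\ell$ converges. Both $U/\bar\rho$ and $HU_{H}/\bar\rho$ tend to zero. By (\ref{shell}), $\varphi(h)$ converges. Each level set of $\varphi$ has at most two points, so the continuous function $h$ has a limit $h_{\infty}$. Equation (\ref{F1}) reads
\begin{equation}\label{Dh}
H\theta_{H}D=\bar\rho\,h\varphi'(h)-HU_{H}.
\end{equation}
If $h_{\infty}\neq1$, then (\ref{Theta}) and (\ref{Dh}) make $\dot V/H$ bounded away from zero at late times. This forces $V\to\infty$, contrary to (\ref{lemma}). Hence $h\to1$ and $\rho/\bar\rho\to1$, which gives the first limit in (\ref{attr}).

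Finally, $(a\bar T)^{3}\propto e^{X+\ell}$ has a positive limit, and so does $a^{2/n}H=\frac n2\frac{d}{dt}a^{2/n}$. Integration gives $tH\to n/2$. \hfill$\square$

\medskip
The radiation era thus attracts every solution. When $\Delta$ is small, (\ref{stab}) also gives $|h-1|=O(\sqrt\Delta)$ at all times, so no large transient occurs.

\section{Observational constraints on the model}\label{sec4}
We identify $Y_{\infty}$ with the observed ratio $8.7\times10^{-11}$. As in \cite{SS}, we omit the order-one sphaleron conversion factor. Two further requirements restrict the parameters.

\subsection{Nucleosynthesis}
The solution $H=2n/(3t)$ used in \cite{SS} describes dust. By (\ref{attr}), the solution relevant to baryogenesis is $H=n/(2t)$. Both obey $H\propto\rho^{1/(2n)}$. Suppose the pure power law holds up to the present, as in the late-time fits of \cite{SS}. Then its expansion rate relative to GR at the same density is
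\begin{equation}
\frac{H}{H_{\rm GR}}=\Omega_{0}^{-1/(2n)}\Big(\frac{\rho}{\rho_{c}}\Big)^{-(n-1)/(2n)},\qquad \rho_{c}=3M_{P}^{2}H_{0}^{2},\qquad \Omega_{0}=\frac{\rho_{0}}{\rho_{c}} .
\end{equation}
At $T=1$ MeV one has $\rho/\rho_{c}>10^{34}$, and baryons alone give $\Omega_{0}>0.03$. For $n\geq1.32$ this implies $H/H_{\rm GR}<10^{-3}$, which nucleosynthesis excludes. A similar restriction is known in $R^{n}$ gravity \cite{Kusakabe}, and nucleosynthesis in $f(Q,L_{m})$ gravity is studied in \cite{Mazumdar}.

The interval of $n$ found in \cite{SS} therefore cannot describe the whole cosmic history. We derive our formulas for general $n$, but take $n=1$ and $\alpha/\beta=-M_{P}^{2}/2$ in the two worked examples. Theorem 1 then returns the standard radiation era.

\subsection{Primordial tensor modes}
For standard inflation, the limit $r<0.036$ on the tensor-to-scalar ratio \cite{BK} gives $H<4.7\times10^{13}$ GeV. The temperature of the radiation era is then below $5.8\times10^{15}$ GeV \cite{Mandel}. We keep the initial temperature below this value and below the cutoff $M_{\star}$.

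\section{Baryogenesis in $f(Q,L_{m})$ gravity with back-reaction}\label{sec5}
From now on $U=0$. This section treats coupling (A).

\subsection{The baryon-to-entropy ratio}
By (\ref{shell}), $\theta=6b_{1}\bar H^{2}h^{2}+b_{2}\bar\rho\,\varphi(h)$ is a function of $\bar T$ and $h$. Its value at $h=1$ is a sum of powers,
\begin{equation}
\bar\theta=\sum_{k}\bar\theta_{k},\qquad \bar\theta_{k}=\theta_{k}\Big(\frac{\bar T}{T_{D}}\Big)^{k}.
\end{equation}
Here $k=4/n$ for the $Q$ term and $k=4$ for the $L_{m}$ term. We keep the two terms separate even when $n=1$. Define $\vartheta=\sum_{k}|\bar\theta_{k}|$, $q=\lambda\bar\Gamma/\bar T$ and
\begin{equation}\label{Yk}
Y_{k}=-\lambda k\,\frac{H_{D}\theta_{k}}{T_{D}}\,\mathcal G_{k},\qquad
\mathcal G_{k}=\nu^{\kappa-1}\int_{0}^{z_{i}}z^{\kappa-1}e^{-z}dz,\qquad \kappa=\frac{m-1+k}{\nu}.
\end{equation}
Instantaneous decoupling corresponds to $\mathcal G_{k}=1$. The integral in (\ref{Yk}) is the standard freeze-out integral on a prescribed background (see, for example, \cite{Mandel}). The next theorem shows that it also governs the coupled nonlinear system.

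\medskip
\textbf{Theorem 2.} \emph{Let $1\leq n\leq2$ and $m\Delta\leq1/30$, with $\Delta$ computed from $\Theta=4\vartheta$. Then}
\begin{equation}\label{main}
\Big|Y_{\infty}-\sum_{k}Y_{k}\Big|\leq7m^{2}\Delta\sum_{k}|Y_{k}|+\big(|Y_{i}|+4q_{i}\vartheta_{i}|h_{i}-1|\big)e^{-z_{i}/2}.
\end{equation}
\emph{For symmetric initial data, $Y_{i}=0$ and $h_{i}=1$, the last term vanishes and $\Delta=I$. For every other $n$ allowed by (\ref{range}), the statement holds with $1/30$, $7m^{2}$ and $4$ replaced by positive constants depending only on $n$ and $m$.}

\medskip
\emph{Proof.} We first control $h-1$. For $2\leq N\leq4$ we have $h_{+}\leq2$ and $\varphi'=\frac{N}{N-1}(1-h^{N-1})$. Hence on $(0,h_{+})$,
\begin{equation}\label{elem}
|h-1|\leq1,\qquad |h-1|\leq|\varphi'|\leq4 .
\end{equation}
It follows that
\begin{equation}\label{two}
|\partial_{h}\theta|\leq4\vartheta,\qquad \frac1N|H\theta_{H}|+|\rho\,\theta_{\rho}|\leq4\vartheta,
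\end{equation}
where $\partial_{h}$ is taken at fixed $\bar T$. In particular $\Theta=4\vartheta$ is admissible.

Equation (\ref{Dh}) gives $\bar H\theta_{H}D=\bar\rho\varphi'$, while $\partial_{h}\theta=\bar H\theta_{H}+\bar\rho\varphi'\theta_{\rho}$. Therefore $D\,\partial_{h}\theta=\bar\rho\varphi'W$. Together with (\ref{tau}) and $\rho\leq\bar\rho$, this gives
\begin{equation}\label{hint}
|h-1|\,d\tau\leq|\varphi'|\,\bar HW\,dt\leq\tfrac13\,dV,\qquad \int|h-1|\,d\tau\leq\frac{\Delta}{3}.
\end{equation}

We next solve for $Y$. By (\ref{rate}), (\ref{eos2}) and (\ref{tau}), the equation $\dot Y=D/s-Y\dot X$ is exactly
\begin{equation}\label{dY}
dY=q\,e^{-(m-1)\ell/3}d\theta+\omega Y\,dz-Y\,dX,\qquad \omega=\frac{e^{-(m-4)\ell/3}}{1+Y^{2}/\lambda}.
\end{equation}
With $\Omega=\int_{0}^{z}\omega\,dz'$ evaluated along the solution, integration gives
\begin{equation}\label{duh}
\begin{gathered}
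Y_{\infty}=Y_{i}\,e^{-\Omega_{i}-X_{\infty}}+\int K\,d\theta,\\
K=q\exp\Big[-\frac{m-1}{3}\ell+X-X_{\infty}-\Omega\Big].
\end{gathered}
\end{equation}
Put $\varepsilon=m\Delta/3\leq1/90$. From (\ref{lemma}) and $1\leq1+Y^{2}/\lambda\leq e^{2\ell}$ we obtain $|\ln\omega|\leq\varepsilon$ and
\begin{equation}\label{K}
q\,e^{-2\varepsilon}\exp(-e^{\varepsilon}z)\leq K\leq q\exp(-e^{-\varepsilon}z).
\end{equation}
We split $\theta=\bar\theta+\delta\theta$ and treat the two parts in turn.

\emph{The part $\bar\theta$.} For each $k$, write $q|\bar\theta_{k}|=A_{k}z^{\kappa}$ with $A_{k}$ constant, and let $G(y)=\int_{0}^{z_{i}}z^{\kappa-1}e^{-yz}dz$. Then
\begin{equation}
Y_{k}=\int qe^{-z}d\bar\theta_{k},\qquad |Y_{k}|=\frac{k}{\nu}A_{k}G(1).
\end{equation}
Rescaling $z$ shows that $G(y)\leq y^{-\kappa}G(1)$ for $y\leq1$, with the reverse inequality for $y\geq1$. By (\ref{K}), $\int K\,d\bar\theta_{k}$ therefore equals $Y_{k}$ times a factor between $e^{-(\kappa+2)\varepsilon}$ and $e^{\kappa\varepsilon}$. Since $2\leq k\leq4$ and $m-2\leq\nu\leq m-1$, we have $\kappa\leq6$. Hence
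\begin{equation}\label{e1}
\Big|\int K\,d\bar\theta-\sum_{k}Y_{k}\Big|\leq8\varepsilon\sum_{k}|Y_{k}|\leq m^{2}\Delta\sum_{k}|Y_{k}| .
\end{equation}

\emph{The part $\delta\theta$.} We integrate by parts, using $|\delta\theta|\leq4\vartheta|h-1|$. The boundary term at $t=\infty$ vanishes because $q\vartheta\to0$. The initial boundary term and the first term of (\ref{duh}) are covered by the last term of (\ref{main}).

For $z\leq z_{i}$ and $y>0$, the monotonicity of $e^{-yz}$ and one integration by parts give
\begin{equation}
z^{\kappa}e^{-yz}\leq\kappa\,G(y),\qquad z^{\kappa+1}e^{-yz}\leq\frac{\kappa(\kappa+1)}{y}\,G(y).
\end{equation}
Take $y=e^{-\varepsilon}$, and note that $\nu\kappa/k\leq(m+1)/2$ and $\nu(\kappa+1)\leq2m+2$. Then
\begin{equation}
K\vartheta\leq P,\qquad \omega\nu zK\vartheta\leq(2m+2)P,\qquad P\equiv\frac{m+1}{2}\,e^{8\varepsilon}\sum_{k}|Y_{k}| .
\end{equation}
From (\ref{duh}),
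\begin{equation}\label{dK}
|d\ln K|\leq(m-1+\omega\nu z)\,d\tau+\frac{m-1}{3}|d\ell|+dX .
\end{equation}
For $U=0$, equation (\ref{ell}) gives $\int|d\ell|\leq X_{\infty}+V_{\infty}\leq2\Delta$. We apply (\ref{hint}) to the $d\tau$ term and $|h-1|\leq1$ to the others:
\begin{equation}\label{e2}
\begin{aligned}
\Big|\int\delta\theta\,dK\Big|&\leq4P\Delta\Big[\frac{3m+1}{3}+\frac{2(m-1)}{3}+1\Big]\\
&=\frac23e^{8\varepsilon}(m+1)(5m+2)\,\Delta\sum_{k}|Y_{k}|\leq6m^{2}\Delta\sum_{k}|Y_{k}| .
\end{aligned}
\end{equation}
Adding (\ref{e1}) and (\ref{e2}) proves (\ref{main}).

For any $N>1$, the function $\varphi'$ is continuous on $[0,h_{+}]$ and has a single, simple zero. So (\ref{elem}) and (\ref{two}) hold with constants depending on $n$, and the same proof applies. \hfill$\square$

\subsection{Independence of the initial state}
Suppose that $\bar\theta$ is a single power, as for $\theta=b_{1}Q$. Let $\eta=\lambda H_{D}|\theta_{k}|/T_{D}$, which sets the size of the asymmetry. Then $q\vartheta=\eta(\nu z)^{\kappa}$, and (\ref{I}) with $\Theta=4\vartheta$ becomes
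\begin{equation}\label{Iexp}
I=\frac{256\,\eta^{2}(\nu z_{i})^{2\kappa-1}}{\lambda\nu(2\kappa-1)} .
\end{equation}
Let $Y_{\ast}$ be the value of $Y_{k}$ for $z_{i}=\infty$, for which $\mathcal G_{k}=\nu^{\kappa-1}\Gamma(\kappa)$.

\medskip
\textbf{Theorem 3.} \emph{For every $\Delta_{0}>0$ there are positive constants $C$ and $\eta_{0}$, depending only on $\Delta_{0},n,m,\lambda$, with the following property. If $\eta\leq\eta_{0}$, every solution with $\Delta\leq\Delta_{0}$ and $z_{i}\geq C\ln(1/\eta)$ satisfies}
\begin{equation}
\Big|\frac{Y_{\infty}}{Y_{\ast}}-1\Big|\leq C\eta^{2}\Big(\ln\frac1\eta\Big)^{2\kappa+2}.
\end{equation}

\emph{Proof.} We let $C$ change from line to line. By the Lemma, $Y$, $\omega$, $1/\omega$ and the total variations of $\ell$ and $X$ are bounded. Choose $\omega_{0}\in(0,\frac12]$ with $\omega\geq\omega_{0}$. Put $Z=(3/\omega_{0})\ln(1/\eta)$ and require $z_{i}\geq3Z$.

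Integrate (\ref{dY}) from $z=3Z$ to any $z\in[Z,2Z]$. The starting value contributes at most $Ce^{-\omega_{0}Z}=C\eta^{3}$. The kernel is at most $q$, and by (\ref{dK}) its logarithm has total variation at most $CZ$. Since $|\theta|\leq C\vartheta$, integration by parts gives $|Y|\leq C\eta Z^{\kappa+1}$ on $[Z,2Z]$.

By (\ref{CS}) and (\ref{Iexp}), $V$ increases by at most $C\eta Z^{\kappa}$ on this interval, whose length in $\tau$ is $\nu^{-1}\ln2$. By (\ref{hint}), it contains a point $z_{1}$ where $|h-1|\leq C\eta Z^{\kappa}$. At that point (\ref{shell}) gives
\begin{equation}
\ell=\frac12\ln\Big(1+\frac{Y^{2}}{\lambda}\Big)-\frac34\ln\varphi(h)\leq C\eta^{2}Z^{2\kappa+2}.
\end{equation}

Now take $z_{1}$ as the initial point. The new value of $\Delta$ is at most $C\eta^{2}Z^{2\kappa+2}$, so Theorem 2 applies for small $\eta$. The last term of (\ref{main}) and the difference $Y_{k}-Y_{\ast}$ are both bounded by $Ce^{-Z/2}\leq C\eta^{3}$. Since $|Y_{\ast}|$ is a constant multiple of $\eta$, the claim follows. \hfill$\square$

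\medskip
The constant $\Delta_{0}$ need not be small. Even an order-one initial asymmetry, or an order-one departure from the usual Friedmann equation, is erased.

\subsection{Size of the asymmetry}
Take $\theta=-Q/M_{\star}^{2}+L_{m}/M_{L}^{4}$, where $M_{L}$ is a second mass scale, and restore $\beta$. Up to the error (\ref{main}),
\begin{equation}\label{std}
\begin{gathered}
Y_{\infty}=\frac1\beta\bigg[\frac{24\lambda}{n}\,\mathcal G_{4/n}\frac{H_{D}^{3}}{M_{\star}^{2}T_{D}}+\frac{g_{b}}{2}\,\mathcal G_{4}\frac{H_{D}T_{D}^{3}}{M_{L}^{4}}\bigg],\\
6H_{D}^{2}=\bigg[\frac{\pi^{2}g_{s}\beta T_{D}^{4}}{30(2n-1)|\alpha|}\bigg]^{1/n}.
\end{gathered}
\end{equation}
Table \ref{Tab1} lists $\mathcal G_{k}$ for GR and for $n=4/3$, which lies in the interval of \cite{SS}. In these cases instantaneous decoupling underestimates the asymmetry by factors between $3.5$ and $120$.

\begin{table}[h!]
\centering
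\caption{The factor $\mathcal G_{k}=\nu^{\kappa-1}\Gamma(\kappa)$ for $z_{i}\to\infty$}
\begin{tabular}{||c|c|c|c||}
\hline\hline
$n$ & $m$ & $\mathcal G_{4/n}$ & $\mathcal G_{4}$\\
\hline\hline
$1$ & $3$ & $120$ & $120$\\ \hline
$1$ & $5$ & $9.39$ & $9.39$\\ \hline
$4/3$ & $3$ & $7.2$ & $20.25$\\ \hline
$4/3$ & $5$ & $3.5$ & $5.8$\\
\hline\hline
\end{tabular}
\label{Tab1}
\end{table}

As an example, take $n=\beta=g_{b}=1$, $g_{s}=106$, $M_{P}=2.435\times10^{18}$ GeV and $\theta=-Q/M_{\star}^{2}$. Equation (\ref{std}) reduces to
\begin{equation}
Y_{\infty}=\mathcal G_{4}\,\frac{H_{D}T_{D}^{3}}{M_{\star}^{2}M_{P}^{2}} .
\end{equation}
Choose $m=5$, $T_{D}=10^{15}$ GeV and symmetric initial data at $T_{i}=3T_{D}$. Then $H_{D}\simeq1.40\times10^{12}$ GeV, $z_{i}=9$ and $\mathcal G_{4}\simeq9.35$. The observed ratio is obtained for $M_{\star}\simeq5.0\times10^{15}$ GeV, and the requirements of Section \ref{sec4} are met. Equation (\ref{Iexp}) gives $\Delta<5\times10^{-14}$. The exact solution of (\ref{ode}) therefore differs from the closed formula by less than one part in $10^{11}$.

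\section{Generalized baryogenesis in $f(Q,L_{m})$ gravity}\label{sec6}
For coupling (B) we take $\theta=f/M_{\star}^{4}=-\Pi H/M_{\star}^{4}$, so that
\begin{equation}
\theta=h\bar\theta,\qquad \bar\theta=-\frac{2n}{2n-1}\,\frac{\bar\rho}{M_{\star}^{4}} .
\end{equation}
This is a single power with $k=4$. We have $|\partial_{h}\theta|=\vartheta$ and $N^{-1}|H\theta_{H}|+|\rho\,\theta_{\rho}|=h\vartheta$, so the inequalities (\ref{two}) hold. The proofs of Theorems 2 and 3 use no other property of the coupling, and both apply unchanged. Up to the error (\ref{main}), the generalized ratio is
\begin{equation}\label{gen}
Y_{\infty}=\frac{n}{2n-1}\,g_{b}\,\mathcal G_{4}\,\frac{H_{D}T_{D}^{3}}{M_{\star}^{4}} .
\end{equation}
This is positive for every allowed $n$. At given $T_{D}$ and $T_{i}$ it depends on $\alpha$ and $\beta$ only through $H_{D}$.

For an example we keep $n=g_{b}=1$ and $g_{s}=106$. We choose $m=3$, $T_{D}=10^{13}$ GeV and symmetric initial data at $T_{i}=20T_{D}$. Then $H_{D}\simeq1.40\times10^{8}$ GeV and $\mathcal G_{4}\simeq120$, and the observed ratio requires $M_{\star}\simeq6.6\times10^{14}$ GeV. Here $\Delta<4.5\times10^{-8}$, so the relative error of (\ref{gen}) is below $3\times10^{-6}$.

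\medskip
$\bullet$ \textbf{Role of the connection:} The choice $Q=6H^{2}$ is essential for both couplings. The flat FLRW metric admits two other homogeneous and isotropic flat, torsion-free connections. Their field equations \cite{Dimakis}, with $f_{Q}$ replaced by $\Phi=f_{Q}-\theta_{Q}D$, are respectively
\begin{equation}
\frac{d}{dt}\big(a^{3}\dot\Phi\big)=0,\qquad \frac{d}{dt}\big(a\zeta^{2}\dot\Phi\big)=0,
\end{equation}
where $\zeta(t)\neq0$ is the free function in the connection.

For $n=1$ and either coupling in (\ref{couplings}), $f_{Q}$ and $\theta_{Q}$ are non-zero constants. So $D$ is either constant or strictly monotonic. If baryon production vanishes initially and tends to zero at late times, then $D\equiv0$ and no asymmetry is generated. On the connection with $Q=6H^{2}$, our two examples satisfy these same conditions by (\ref{Dh}), and they do generate the observed asymmetry.

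\section{Conclusion}\label{sec7}
We have treated gravitational baryogenesis in $f(Q,L_{m})$ gravity as a coupled problem for the expansion, the entropy and the baryon density. For the models (\ref{model})--(\ref{couplings}), every expanding solution with positive effective temperature is global to the future, approaches the radiation era and freezes out. The homogeneous instability of the Ricci coupling is absent at every coupling strength, and no stabilizing term is needed. The torsion scalar of the diagonal flat FLRW tetrad equals $6H^{2}$ up to sign, so Theorems 1--3 also hold for the corresponding $f(T)$ and $f(T,L_{m})$ models.

For $f=\alpha Q^{n}+\beta L_{m}$, equations (\ref{std}) and (\ref{gen}) replace the instantaneous-decoupling estimates of \cite{SS}, and (\ref{main}) bounds their error. The interval of $n$ proposed there conflicts with nucleosynthesis if the power law persists to the present. With $n=1$, both couplings give the observed asymmetry at allowed temperatures.

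These results concern the fluid model (\ref{rate})--(\ref{eos}). The error bounds do not include the uncertainty in the microscopic rate or in the equation of state. They also concern homogeneous, isotropic solutions only. Theories that are nonlinear in $Q$ have known strong-coupling and ghost problems in their inhomogeneous perturbations \cite{Gomes}, which our analysis does not address.

\end{document}
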